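# A short proof that the higher Karoubi envelope is the Cauchy completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaiotto and Johnson-Freyd sketched a proof that the Karoubi envelope of a weak $n$-category is its Cauchy completion. Kammermeier proved this for $n=2$. We give a short proof for all $n$, which also applies to $(\infty,n)$-categories. It rests on one observation: a condensate of an equivalence is an equivalence. The rest follows from the Yoneda lemma and one Kan extension.

## 1. Statement and context

Throughout, "$n$-category" may mean either weak $n$-category or $(\infty,n)$-category. The proofs are the same.

We recall the definitions of [GJF]. A *condensation* $X\twoheadrightarrow Y$ in a $0$-category is an equality, or a path in the case of spaces. In an $n$-category with $n\ge1$, it consists of morphisms $f:X\to Y$ and $g:Y\to X$ together with a condensation $fg\twoheadrightarrow \mathrm{id}_Y$ in $\mathrm{End}(Y)$. We then call $Y$ a *condensate* of $X$.

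Let $\spadesuit=\spadesuit_n$ be the $n$-category freely generated by a condensation $X\twoheadrightarrow Y$. Let $\clubsuit\subset\spadesuit$ be its full subcategory on $X$. A *condensation monad* in $\mathcal C$ is a functor $\clubsuit\to\mathcal C$. It *splits* if it extends to $\spadesuit$. The revised version of [GJF] defines condensation monads by a system of cubes instead. Lemma 3 shows that the two definitions agree.

Every $0$-category is called *Karoubian*. An $n$-category is *locally Karoubian* if its hom-categories are Karoubian. It is *Karoubian* if, in addition, every condensation monad in it splits. In [GJF] this is called "having all condensates".

Let $\mathcal K_n\subset \mathrm{Cat}_n$ be the full subcategory of Karoubian $n$-categories. For a small $n$-category $\mathcal C$, put
$$\mathcal P(\mathcal C)=\mathrm{Fun}(\mathcal C^{op},\mathcal K_{n-1}).$$
We will see that $\mathcal P(\mathcal C)$ is Karoubian. A presheaf $S$ is *tiny* if $\hom(S,-):\mathcal P(\mathcal C)\to\mathcal K_{n-1}$ preserves small weighted colimits. The *Cauchy completion* $\mathrm{Cau}(\mathcal C)$ is the full subcategory of tiny presheaves.

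**Theorem 1.** *Let $n\geq 1$ and let $\mathcal C$ be a small locally Karoubian $n$-category.*

1. *A presheaf is tiny if and only if it is a condensate of a representable presheaf.*
2. *$\mathrm{Cau}(\mathcal C)$ is Karoubian. For every Karoubian $\mathcal E$, the restriction $\mathrm{Fun}(\mathrm{Cau}(\mathcal C),\mathcal E)\to\mathrm{Fun}(\mathcal C,\mathcal E)$ is an equivalence.*
3. *Each condensation monad $e$ in $\mathcal C$ has a contractible space of splittings in $\mathrm{Cau}(\mathcal C)$, and every object of $\mathrm{Cau}(\mathcal C)$ is the condensate $Y_e$ of such a monad. The $(n-1)$-category $\hom(Y_{e_2},Y_{e_1})$ is that of condensation $e_1$-$e_2$-bimodules, and composition is their tensor product.*

Thus $\mathrm{Kar}(\mathcal C)\simeq\mathrm{Cau}(\mathcal C)$, whether the Karoubi envelope is specified by its universal property or by monads and bimodules. This is the main theorem of [GJF], Theorem 4.2.2.

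**The coefficients.** In [GJF] presheaves are written with values in $\mathrm{Cat}_{n-1}$. This must be read as $\mathcal K_{n-1}$, as it is in [Ka]. The argument of [GJF] uses that the coefficient category has all condensates, and with unrestricted values the statement is false for $n=2$ (Example 4).

### Previous results

The case of ordinary categories is classical [BD].

For general $n$, the authors of [GJF] describe their arguments as detailed sketches, conditional on assumptions about colimits. They construct tensor products of condensation modules, deduce uniqueness of splittings, and assemble the bimodules into an $n$-category. They then split monads in the coefficient category using categories of modules. Finally they appeal to a description of the objects of an arbitrary colimit of $(n-1)$-categories.

Kammermeier [Ka] gives a complete proof for bicategories. It uses a graphical calculus to construct the envelope and prove its universal property. It also uses an explicit construction of weighted colimits of categories.

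A general treatment by Zetto is announced in [GJF]. I know of no available complete proof for $n\ge3$.

### What is new

The outline here is the classical one. The equivalence between presheaves on $\mathcal C$ and on its envelope also appears in [GJF], as a consequence of the theory of modules.

The new step is a direct proof that a condensate of an equivalence is an equivalence (Step 5 of §3). It gives the equivalence of presheaf categories first. Existence of splittings, their uniqueness and the universal property then follow together. We never compute a colimit or verify a coherence law for bimodules.

Parts 1 and 2 are proved in §§3–4. Section 5 translates the result into cubes and bimodules. In doing so it proves Conjecture 2.2.2 of [GJF], with the face rules for the cubes written out explicitly. No result of [GJF] or [Ka] is used.

## 2. Conventions

Let $\mathrm{Cat}_0$ be sets, or spaces. Let $\mathrm{Cat}_n$ be the $(\infty,1)$-category of Rezk-complete categories enriched in $\mathrm{Cat}_{n-1}$ [GH]. Full subcategories are closed under equivalences. Being Karoubian does not depend on the universe, so we apply results about small categories to large ones by enlarging the universe.

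We use the following general facts of enriched category theory [GH, Hi, He1, He2].

**(F1)** $\mathrm{Cat}_n$ is presentable and cartesian closed, with internal hom $\mathrm{Fun}$. In particular it is an $(n+1)$-category. Fully faithful, essentially surjective functors are equivalences. Hom-categories in a limit are limits of hom-categories. A transformation is invertible if its components are. If $\mathcal E'\subset\mathcal E$ is full, then $\mathrm{Fun}(\mathcal J,\mathcal E')$ is the full subcategory of $\mathrm{Fun}(\mathcal J,\mathcal E)$ on the functors with values in $\mathcal E'$.

**(F2)** The Yoneda functor $y:\mathcal C\to\mathrm{Fun}(\mathcal C^{op},\mathrm{Cat}_{n-1})$ is fully faithful, and $\hom(yX,S)\simeq S(X)$ naturally. The category $\mathrm{Fun}(\mathcal J,\mathrm{Cat}_{n-1})$ is generated under conical colimits by the functors $A\times\mathcal J(j,-)$ with $A\in\mathrm{Cat}_{n-1}$. The functor $\hom(-,T)$ sends these generators to $\mathrm{Fun}(A,Tj)$, and sends colimits to limits.

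**(F3)** For $i:\mathcal C\to\mathcal D$, restriction $i^*$ of $\mathrm{Cat}_{n-1}$-valued functors has an enriched right adjoint, given by
$$(i_*F)(d)=\hom(\mathcal D(d,i-),F).$$
If $i$ is fully faithful, the counit $i^*i_*\to\mathrm{id}$ is invertible.

Given $D:\mathcal J\to\mathcal E$ and a weight $W:\mathcal J^{op}\to\mathrm{Cat}_{n-1}$, a cocone $W\to\mathcal E(D-,L)$ exhibits $L$ as the *weighted colimit* $W*D$ if
$$\mathcal E(L,Z)\longrightarrow\hom(W,\mathcal E(D-,Z))\tag{1}$$
is an equivalence for all $Z\in\mathcal E$. Enriched left adjoints preserve weighted colimits. By (F2), every presheaf satisfies $S\simeq S*y$.

We also need some elementary properties of condensations. Functors preserve them. Exchanging $f$ and $g$ turns a condensation in $\mathcal C$ into one in $\mathcal C^{op}$. The relation $\twoheadrightarrow$ is reflexive. It is transitive by induction on $n$: given $(f,g):X\twoheadrightarrow Y$ and $(f',g'):Y\twoheadrightarrow Z$, we have
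$$f'(fg)g'\twoheadrightarrow f'g'\twoheadrightarrow\mathrm{id}_Z.$$
Transitivity gives the following.

**(T)** In a Karoubian category, the condensates of any given class of objects form a Karoubian full subcategory.

We say that a full subcategory $\mathcal C\subset\mathcal D$ *generates* $\mathcal D$ if every object of $\mathcal D$ is a condensate of an object of $\mathcal C$. For example, $\clubsuit$ generates $\spadesuit$.

## 3. The induction

**Proposition 2.** *The following hold for all $n\ge0$.*

- **(Inv$_n$)** *In the arrow $(n+1)$-category $\mathrm{Fun}([1],\mathcal K_n)$, a condensate of an equivalence is an equivalence.*
- **(Lim$_n$)** *If $W,T:\mathcal J\to\mathrm{Cat}_n$ are functors on a small $(n+1)$-category and $T$ has Karoubian values, then $\hom(W,T)$ is Karoubian.*
- **(Cl$_n$)** *A Karoubian full subcategory of a Karoubian $n$-category is closed under condensates.*

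*For $n\ge1$ the following also hold.*

- **(Psh$_n$)** *$\mathcal P(\mathcal E)$ is Karoubian for every $n$-category $\mathcal E$.*
- **(Ext$_n$)** *If $\mathcal C$ generates the $n$-category $\mathcal D$ and $\mathcal E$ is Karoubian, then $\mathrm{Fun}(\mathcal D,\mathcal E)\to\mathrm{Fun}(\mathcal C,\mathcal E)$ is an equivalence.*

A transformation $\alpha$ between functors $\mathcal D\to\mathcal K_{n-1}$ is itself a functor $\mathcal D\to\mathrm{Fun}([1],\mathcal K_{n-1})$, so it preserves condensations. Hence (Inv$_{n-1}$) has the following consequence, for functors of either variance.

**(★)** *If $\alpha_X$ is invertible and $X\twoheadrightarrow Y$, then $\alpha_Y$ is invertible.*

*Proof of Proposition 2.* For $n=0$, (Lim) and (Cl) are trivial, and (Inv) says that a retract of an equivalence is an equivalence. Let $n\ge1$, assume (Inv$_{n-1}$) and (Lim$_{n-1}$), and write $\mathcal K=\mathcal K_{n-1}$.

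**Step 1: presheaves.** Let $i:\mathcal C\subset\mathcal D$ be generating. By (Lim$_{n-1}$), the adjunction $i^*\dashv i_*$ restricts to $\mathcal K$-valued functors. Its counit is invertible. By the triangle identity, the unit $F\to i_*i^*F$ is therefore invertible at objects of $\mathcal C$. By (★) it is invertible everywhere. Thus
$$\mathrm{Fun}(\mathcal D,\mathcal K)\xrightarrow{\ \simeq\ }\mathrm{Fun}(\mathcal C,\mathcal K).$$
Applying $\mathrm{Fun}(\mathcal E^{op},-)$ gives, for any $\mathcal E$,
$$\mathrm{Fun}(\mathcal D,\mathcal P(\mathcal E))\xrightarrow{\ \simeq\ }\mathrm{Fun}(\mathcal C,\mathcal P(\mathcal E)).\tag{2}$$

The category $\mathcal P(\mathcal E)$ is locally Karoubian by (Lim$_{n-1}$). Its condensation monads split by (2) applied to $\clubsuit\subset\spadesuit$. This proves (Psh$_n$).

If $\mathcal E$ is locally Karoubian, it is a full subcategory of $\mathcal P(\mathcal E)$. In that case (2) shows that
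$$\mathrm{Fun}(\mathcal D,\mathcal E)\to\mathrm{Fun}(\mathcal C,\mathcal E)\quad\text{is fully faithful.}\tag{3}$$

**Step 2: (Cl$_n$).** Let $\mathcal E'\subset\mathcal E$ be a full inclusion of Karoubian $n$-categories. Let $X\twoheadrightarrow Y$ be a condensation in $\mathcal E$ with $X\in\mathcal E'$. Its monad lies in $\mathcal E'$, so it has a splitting $X\twoheadrightarrow Y'$ there. These two functors $\spadesuit\to\mathcal E$ agree on $\clubsuit$, so they are equivalent by (3). Hence $Y\simeq Y'\in\mathcal E'$.

**Step 3: (Ext$_n$).** By (3), only essential surjectivity remains. By (2), a functor $\mathcal C\to\mathcal E$ extends to $\mathcal D\to\mathcal P(\mathcal E)$. The values of the extension are condensates of objects of $\mathcal E$. They lie in $\mathcal E$ by (Cl$_n$).

**Step 4: (Lim$_n$).** A conical limit of Karoubian $n$-categories is locally Karoubian, by (F1) and the case of constant weights in (Lim$_{n-1}$). If $\mathcal E$ is Karoubian and $A$ is any $n$-category, then $\mathrm{Fun}(A,\mathcal E)$ is locally Karoubian, because it is a full subcategory of $\mathcal P(A^{op}\times\mathcal E)$.

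For Karoubian $\mathcal E$, the map $\mathrm{Fun}(\spadesuit,\mathcal E)\to\mathrm{Fun}(\clubsuit,\mathcal E)$ is an equivalence by (Ext$_n$). This property passes to limits and to $\mathrm{Fun}(A,\mathcal E)$. So $\mathcal K_n$ is closed under both operations, and (F2) gives (Lim$_n$).

**Step 5: (Inv$_n$).** For an arrow $u:A\to B$ and objects $a,b\in A$, regard
$$u_{a,b}:A(a,b)\to B(ua,ub)$$
as an object of $\mathrm{Fun}([1],\mathrm{Cat}_{n-1})$. Composition gives maps of arrows $u_{b,c}\times u_{a,b}\to u_{a,c}$. A map of arrows $p:u\to w$ induces maps $u_{a,b}\to w_{pa,pb}$ compatible with composition.

Now let $v\twoheadrightarrow u$ be a condensation in $\mathrm{Fun}([1],\mathcal K_n)$, with $v$ an equivalence. It consists of
$$f:v\to u,\qquad g:u\to v,\qquad \phi:fg\Rightarrow\mathrm{id}_u,\qquad\gamma:\mathrm{id}_u\Rightarrow fg,$$
and a condensation $\phi\gamma\twoheadrightarrow\mathrm{id}$.

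*The functor $u$ is fully faithful.* Fix $a,b\in A$ and define maps of arrows
$$g':u_{a,b}\to v_{ga,gb},\qquad h\mapsto g(h),$$
$$f':v_{ga,gb}\to u_{a,b},\qquad k\mapsto\phi_b\circ f(k)\circ\gamma_a.$$
Naturality of $\gamma$ gives
$$fg(-)\circ\gamma_a\simeq\gamma_b\circ(-).$$
This is an equivalence of maps of arrows. Indeed, $\gamma$ is a map $[1]\times u\to u$, and both sides are the map it induces on the hom from $(0,a)$ to $(1,b)$. Consequently
$$f'g'\simeq(\phi\gamma)_b\circ(-).$$

Evaluation at $b$ and postcomposition are functors
$$\mathrm{End}(\mathrm{id}_u)\longrightarrow A(b,b)\longrightarrow\mathrm{End}(u_{a,b}).$$
They carry $\phi\gamma\twoheadrightarrow\mathrm{id}$ to a condensation $f'g'\twoheadrightarrow\mathrm{id}$. Thus $v_{ga,gb}\twoheadrightarrow u_{a,b}$. Since $v_{ga,gb}$ is an equivalence, so is $u_{a,b}$, by (Inv$_{n-1}$).

*The functor $u$ is essentially surjective.* Its image is now a Karoubian full subcategory of $B$, so it is closed under condensates by (Cl$_n$). Let $z\in B$. Since $v$ is an equivalence, $gz\simeq vx$ for some $x$. Evaluating $fg\twoheadrightarrow\mathrm{id}_u$ at $z$ gives
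$$u(fx)\simeq f(vx)\simeq fgz\twoheadrightarrow z.$$
So $z$ lies in the image. ∎

## 4. Proof of Theorem 1, parts 1 and 2

Write $\mathcal K=\mathcal K_{n-1}$.

**Condensates of representables are tiny.** The functor $\hom(yX,-)$ is evaluation at $X$. It has a right adjoint $\mathcal K\to\mathcal P(\mathcal C)$ by (F3) and (Lim$_{n-1}$). So $yX$ is tiny.

Fix a colimit $L=W*D$ in $\mathcal P(\mathcal C)$. By definition, $\hom(S,-)$ preserves it when
$$\mathrm{Fun}(\hom(S,L),Z)\longrightarrow\hom\bigl(W,\mathrm{Fun}(\hom(S,D-),Z)\bigr)$$
is invertible for each $Z\in\mathcal K$. This map is natural in $S$, and both sides are Karoubian by (Lim$_{n-1}$). It is invertible when $S$ is representable. By (★), it is invertible when $S$ is a condensate of a representable.

**Tiny presheaves are condensates of representables.** Let $S$ be tiny, and apply $\hom(S,-)$ to $S\simeq S*y$. This exhibits $\mathrm{End}(S)$ as a colimit in $\mathcal K$, whose cocone is given by composition:
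$$\hom(yX,S)\times\hom(S,yX)\to\mathrm{End}(S),\qquad(f,g)\mapsto fg.$$

Let $B\subset\mathrm{End}(S)$ be the full subcategory on the condensates of all these composites $fg$, for all $X\in\mathcal C$. It lies in $\mathcal K$ by (T), and the cocone factors through it. The universal property gives a functor $\mathrm{End}(S)\to B$ whose composite with the inclusion is equivalent to the identity. Hence $\mathrm{id}_S\in B$.

This says that $fg\twoheadrightarrow\mathrm{id}_S$ for some $f:yX\to S$ and $g:S\to yX$. That is precisely a condensation $yX\twoheadrightarrow S$. Part 1 follows.

**The universal property.** By part 1, (Psh$_n$) and (T), the category $\mathrm{Cau}(\mathcal C)$ is Karoubian and is generated by $\mathcal C$. Part 2 is now (Ext$_n$). ∎

## 5. Cubes and bimodules

To compare with the definitions by cubes in [GJF], we work in a strict model.

Let $\mathcal M$ be Rezk's cartesian model category for $\mathrm{Cat}_{n-1}$, truncated or not as appropriate [Re, BR]. It is a category of presheaves of sets, and its cofibrations are the monomorphisms. Categories strictly enriched in $\mathcal M$ form a left proper model category [Lu, A.3.2.4], which presents $\mathrm{Cat}_n$ [Ha, Theorem 1.1].

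Write $[1]_B$ for the enriched category with two objects and one nontrivial hom-object $B$. For $A\subset B$, the map $[1]_A\to[1]_B$ is a cofibration. Pushouts along it are therefore homotopy pushouts. We call such a pushout *attaching $B$ along $A$*. At each level of the presheaves, it freely adjoins one arrow for each element of $B\smallsetminus A$.

Choose a model $I\in\mathcal M$ of $\spadesuit_{n-1}$ in which the source and target of the condensation are disjoint points $\top$ and $\bot$. By definition, $\spadesuit_n$ is obtained from the free category on $f:X\rightleftarrows Y:g$ by attaching $I$ to $\mathrm{End}(Y)$ along
$$\top\mapsto fg,\qquad\bot\mapsto\mathrm{id}_Y.$$
So at each level it is the free category on $f$, $g$ and a set $I\smallsetminus\{\top,\bot\}$ of loops at $Y$.

**Monads.** In [GJF, Definition 2.2.1], a condensation monad is a sequence of cubes $c_k:I^k\to\mathrm{End}(X)$, for $k\ge0$, whose faces follow the combinatorics of associativity. Written out for words $w,w'$ in $I$, the face rules are
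$$c(w\bot w')=c(ww'),\qquad c(w\top w')=c(w)\,c(w').\tag{4}$$
Thus $c_0$ is an endomorphism $e$, $c_1$ is a condensation $e^2\twoheadrightarrow e$, and $c_2$ is the square with vertices $e^3,e^2,e^2,e$. The walking such structure is built from one object by attaching each $I^k$ in turn, using (4). It is attached along the union $\partial I^k$ of its faces, where some coordinate is $\top$ or $\bot$.

**Bimodules.** A bimodule [GJF, Definition 2.3.3] between monads $c^1$ on $X_1$ and $c^2$ on $X_2$ is a similar system of cubes. To include homomorphisms we use families indexed by $T\in\mathcal M$. A *$T$-family of bimodules* consists of maps
$$m:I^i\times T\times I^j\to\hom(X_2,X_1),\qquad i,j\geq 0.$$
The face rules say that a letter $\bot$ may be deleted, and that
$$m(w\top w',\mu,w'')=c^1(w)\,m(w',\mu,w''),$$
$$m(w,\mu,w'\top w'')=m(w,\mu,w')\,c^2(w'').$$
Let $\clubsuit[T]$ be the walking such family. It is built from two walking monads by attaching these cubes along $T\times\partial I^{i+j}$, in order of $i+j$.

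Taking $T$ to be a point gives bimodules. Taking $T$ to be a walking cell gives homomorphisms and higher homomorphisms. Accordingly, $\mathrm{Bimod}(e_1,e_2)$ is the $(n-1)$-category representing the functor that sends $T$ to the space of $T$-families between $e_1$ and $e_2$. Its existence is part of what we prove.

Finally, let $\spadesuit[T]$ be obtained from two copies of $\spadesuit$ by freely attaching $T$ to $\hom(Y_2,Y_1)$.

**Lemma 3.** *The walking monad defined by cubes is the full subcategory $\clubsuit\subset\spadesuit$. Likewise, $\clubsuit[T]$ is the full subcategory of $\spadesuit[T]$ on $X_1$ and $X_2$, naturally in $T$.*

*Proof.* The formulas
$$c(w)=g\,w\,f,\qquad m(w,\mu,w')=g_1\,w\,\mu\,w'f_2$$
satisfy the face rules, because $\top=fg$ and $\bot=\mathrm{id}$. They define comparison functors, which we examine at each level.

In each case the source is free on the arrows $c(w)$, or $c^1(w)$, $c^2(w)$ and $m(w,\mu,w')$, whose words contain neither $\top$ nor $\bot$. The target is a full subcategory of a free category. Cut a path at each visit to $X$, or to $X_1$ or $X_2$. This factors it uniquely into paths with no intermediate visit. Such paths are exactly the $gwf$ and $g_1w\mu w'f_2$ whose words contain neither $\top$ nor $\bot$.

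The comparison functors thus match free generators bijectively, so they are isomorphisms. ∎

**Proof of Theorem 1, part 3.** Write $\widehat{\mathcal C}=\mathrm{Cau}(\mathcal C)$. By (Ext$_n$) for $\clubsuit\subset\spadesuit$, each monad in $\mathcal C$ has a contractible space of splittings in $\widehat{\mathcal C}$. By part 1, every object arises from such a splitting.

Fix splittings $(f_k,g_k):X_k\twoheadrightarrow Y_k$ of $e_k$, for $k=1,2$. The following spaces are equivalent, naturally in $T$:

- extensions of $(e_1,e_2)$ to a functor $\clubsuit[T]\to\mathcal C$;
- extensions of $(e_1,e_2)$ to a functor $\clubsuit[T]\to\widehat{\mathcal C}$, since $\mathcal C\subset\widehat{\mathcal C}$ is full;
- extensions of the two splittings to a functor $\spadesuit[T]\to\widehat{\mathcal C}$, by (Ext$_n$) for the generating inclusions $\clubsuit[T]\subset\spadesuit[T]$ and $\clubsuit\sqcup\clubsuit\subset\spadesuit\sqcup\spadesuit$;
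- maps $T\to\hom(Y_2,Y_1)$, by the definition of $\spadesuit[T]$.

Hence $\mu\mapsto g_1\mu f_2$ is an equivalence
$$\hom(Y_2,Y_1)\simeq\mathrm{Bimod}(e_1,e_2).$$
It sends the identity of $Y_e$ to $e=gf$, viewed as a bimodule over itself.

It remains to identify composition. The tensor product $m\otimes_{e_1}m'$ is the condensate of a monad on $mm'$. That monad is specified in [GJF, §2.3] by its form when the monads are split: for $m=g_0\mu f_1$ and $m'=g_1\mu'f_2$, it is the monad of the condensation
$$mm'=g_0\mu\,(f_1g_1)\,\mu'f_2\twoheadrightarrow g_0\,\mu\mu'f_2.$$
We have just shown that every composable pair of bimodules has this form in $\widehat{\mathcal C}$, up to contractible choice. The displayed condensation lies in $\mathcal C(X_2,X_0)$. So this rule defines the tensor product of every pair, and the result is the bimodule corresponding to $\mu\mu'$. Associativity and all its coherences are inherited from $\widehat{\mathcal C}$. ∎

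## 6. Complements

**Example 4 (Karoubian values are necessary).** Let $\mathcal C$ be the one-object $2$-category whose endomorphisms form $\mathrm{Vec}$, the category of finite-dimensional complex vector spaces.

Suppose $S$ is tiny among presheaves valued in all of $\mathrm{Cat}_1$. In the argument of §4 we may then take $B$ to consist of the composites $fg$ alone. This gives $fg\cong\mathrm{id}_S$. The vector space $e=gf$ satisfies $e\otimes e\cong e$, so it has dimension $0$ or $1$. In dimension $1$, $S$ is representable. In dimension $0$, the identity functor of the underlying category of $S$ is isomorphic to a constant functor, so $S$ is terminal. There are thus at most two such presheaves up to equivalence.

On the other hand, each $\mathrm{Vec}^k$ is a condensate of $\mathrm{Vec}$ in $\mathcal P(\mathcal C)$. Take $f$ to be the diagonal and $g$ the direct sum; then the identity is a retract of $fg$. So $\mathrm{Kar}(\mathcal C)$ has infinitely many inequivalent objects.

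**Remark 5 (All the colimits exist).** By (Ext) and induction, $\mathcal K_n$ consists of the objects of $\mathrm{Cat}_n$ that are local for finitely many maps. These are the maps $\clubsuit_k\to\spadesuit_k$, for $1\le k\le n$, with $[1]_{(-)}$ applied $n-k$ times. Hence $\mathcal K_n$ is reflective and presentable [Lu, 5.5.4.15]. By (Lim$_n$) it is closed under $\mathrm{Fun}(A,-)$ for every $A$. So it is cartesian closed and the reflection is enriched. In particular, $\mathcal K_n$ and the categories $\mathcal P(\mathcal C)$ have all small weighted colimits.

The description of $\mathrm{Cau}$ by absolute colimits, which is assumed in [GJF], also follows. Call a weight $S\in\mathcal P(\mathcal C)$, with $\mathcal C$ small and locally Karoubian, *absolute* if every functor between locally Karoubian $n$-categories preserves $S$-weighted colimits.

**Corollary 6.** *A weight is absolute if and only if it is tiny. A small locally Karoubian $n$-category $\mathcal E$ is Karoubian if and only if it has all colimits with absolute weights.*

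*Proof.* If $S$ is absolute, then $\hom(S,-)$ preserves $S*y$. This is all that §4 used to show that $S$ is a condensate of a representable. So $S$ is tiny.

Conversely, let $S\in\widehat{\mathcal C}$ and $D:\mathcal C\to\mathcal E$. Extend $D$ to $\widehat D:\widehat{\mathcal C}\to\widehat{\mathcal E}$. The map
$$\hom(\widehat DS,Z)\to\hom(S,\hom(D-,Z))$$
is natural in $S$ and invertible on representables. By (★), $\widehat DS$ is therefore the colimit $S*D$ in $\widehat{\mathcal E}$. Applying (★) to (1) in the variable $Z$ shows that colimits in $\mathcal E$ remain colimits in $\widehat{\mathcal E}$. So $S*D$ exists in $\mathcal E$ exactly when $\widehat DS\in\mathcal E$, and it is then $\widehat DS$. Any $F:\mathcal E\to\mathcal E'$ preserves this colimit, because $\widehat F\widehat D$ extends $FD$. Thus $S$ is absolute.

If $\mathcal E$ is Karoubian, then $\widehat{\mathcal E}=\mathcal E$ by (Cl$_n$), so all these colimits exist. If they all exist, taking $D=\mathrm{id}_{\mathcal E}$ gives $\widehat{\mathcal E}=\mathcal E$. ∎

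Finally, Corollary 4.2.3 of [GJF] follows by the standard argument given there.

**Corollary 7.** *Let $A$ be a Karoubian symmetric monoidal $n$-category, with one-object delooping $\mathrm BA$. The dualizable $A$-modules in $\mathcal K_n$ form the $(n+1)$-category $\mathrm{Kar}(\mathrm BA)$.*

*Proof.* By Remark 5, $\mathrm{Mod}_A(\mathcal K_n)=\mathcal P(\mathrm BA)$ is closed symmetric monoidal. The forgetful functor is conservative, preserves weighted colimits, and sends the internal hom $[M,N]$ to $\hom(M,N)$. So $M$ is tiny exactly when $[M,-]$ preserves weighted colimits.

This holds if $M$ is dualizable, since then $[M,-]\simeq M^\vee\otimes_A-$. Conversely, suppose it holds. The map $[M,A]\otimes_AN\to[M,N]$ is invertible for $N=A$, and hence for every $N\simeq N*y$. So $M$ is dualizable. Now apply Theorem 1. ∎
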